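\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\sL}{{\mathsf L}}
\newcommand{\sF}{{\mathsf F}}
\newcommand{\sD}{{\mathsf D}}
\newcommand{\sX}{{\mathsf X}}
\newcommand{\sY}{{\mathsf Y}}
\newcommand{\fM}{{\mathfrak M}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\avg}{\operatorname{avg}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tg}{\tilde g}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{remark}{Remark}

\title{Irregular multi-window Gabor frames in amalgam spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

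\begin{abstract}
We extend the theory of multi-window Gabor expansions in Wiener amalgam spaces from lattices to arbitrary sets of points. If a frame differs from a lattice frame by a set of dimension $\kappa\in[0,d]$ and its windows have smoothness $s\in[0,1]$, then its canonical expansions are Fej\'er summable in $W(L^p,L^q_v)$ whenever $\kappa|1/p-1/2|\le s$. The case $\kappa=s=0$ contains the theorem of Balan, Christensen, Krishtal, Okoudjou and Romero, and the case $\kappa=d$ covers every set. The condition is sharp, and further smoothness does not improve it. On the line, for $1<p<\infty$, the series converge in a suitable order without summation. In higher dimensions this can fail in every order. The proofs use a commutator formula that compares the frame with a lattice frame.
\end{abstract}
\maketitle

\section{Introduction}
\noindent A multi-window Gabor system consists of the atoms $g_\lambda$ obtained by applying time-frequency shifts
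\[
\pi(x,\omega)g(y)=e^{2\pi i\omega\cdot y}g(y-x),\qquad (x,\omega)\in\Lambda^i\subseteq\R^{2d},
\]
to finitely many windows $g=g^i$. When the system is a frame, the operator $Sf=\sum_\lambda\ip{f}{g_\lambda}g_\lambda$ is invertible on $L^2(\R^d)$, and the dual atoms $\tg_\lambda=S^{-1}g_\lambda$ give
\begin{equation}\label{eq_exp}
f=\sum_\lambda\ip{f}{\tg_\lambda}g_\lambda=\sum_\lambda\ip{f}{g_\lambda}\tg_\lambda,\qquad f\in L^2(\R^d).
\end{equation}

For one separable lattice, the extension of \eqref{eq_exp} to $L^p$ and to the amalgam spaces $W(L^p,L^q_v)$ was developed in \cite{GL,GH,GHO,FW,KO}. Balan, Christensen, Krishtal, Okoudjou and Romero \cite{BCKOR} treated finitely many separable lattices and windows in $W(L^\infty,L^1_w)$. They proved that $S$ is invertible on all the amalgam spaces, and deduced that \eqref{eq_exp} holds there with Fej\'er summation. Later work deals with vector-valued frames \cite{PS} and with other non-solid spaces \cite{DP}, again over lattices. For irregular sets, \eqref{eq_exp} is known in modulation spaces \cite{Gr,BCHL}, but these do not include $L^p$ for $p\ne2$. The unconditional Gabor frames for $L^p$ constructed in \cite{LT} use windows built for that purpose. We know of no earlier result on the $L^p$-expansions of a general irregular Gabor frame.

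The method of \cite{BCKOR} rests on Walnut's representation of $S$ \cite{Wa}, hence on Poisson summation. It cannot reach irregular sets: we will see that $S$ may be unbounded on every $L^p$ with $p\neq2$, even for Schwartz windows. The aim of this article is to show that the expansions survive nonetheless, and to find the exact range in which they do.

We measure irregularity by the dimension $\kappa\in[0,d]$ of the set of atoms that have to be added and deleted to reach a lattice frame. Lattice frames have $\kappa=0$, and every Gabor frame has $\kappa\le d$. For windows of smoothness $s\in[0,1]$, where $s=0$ corresponds to the class used in \cite{BCKOR}, we prove in Theorem~\ref{th_main} that \eqref{eq_exp} is Fej\'er summable in $W(L^p,L^q_v)$ provided that
\begin{equation}\label{eq_range}
\kappa\,\Bigl|\frac1p-\frac12\Bigr|\le s.
\end{equation}
Theorem~\ref{th_sharp} shows that this is sharp for all $\kappa$ and $s$. For Schwartz windows and arbitrary sets the two theorems give the following picture.
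\begin{itemize}
\item If $d\le2$, the expansions are summable in every amalgam space.
\item If $d\ge3$, they are summable for $\frac{2d}{d+2}\le p\le\frac{2d}{d-2}$. There is a frame for which, outside this range, no summation method works with any choice of dual atoms.
\item If $d=1$ and $1<p<\infty$, the series converge in $L^p$ when ordered by $|x|+|\omega|$. If $d\ge2$, there is a frame for which no order works for any $p\ne2$.
\end{itemize}

The main technical point is formula \eqref{eq_key}, which expresses the difference between the means of the given frame and those of a lattice frame through a commutator. The commutator gains $s$ derivatives, while the passage from $L^2$ to $L^p$ loses $\kappa|1/p-1/2|$. For $\kappa=d$ this is the familiar loss for operators with symbols in $S^0_{0,0}$ \cite{CM}. We use the Wiener lemmas of \cite{BCKOR} and \cite{Ba}. The idea of measuring off-diagonal decay by smoothness under an automorphism group is taken from Gr\"ochenig and Klotz \cite{GK,Kl}.

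The article is arranged as follows. Section~\ref{sec2} defines the frames and the windows. Section~\ref{sec3} studies a class of block matrices that contains the inverse frame operators. The expansions are proved in Section~\ref{sec4}, and Section~\ref{sec5} contains the counterexamples.

\section{Amalgam spaces and irregular Gabor frames}\label{sec2}
We write $Q=[0,1)^d$, $|\cdot|$ for the maximum norm, $e_1,\dots,e_d$ for the unit vectors, and $p'$ for the exponent conjugate to $p$. Translation and modulation are $T_x=\pi(x,0)$ and $M_\omega=\pi(0,\omega)$.

\subsection{Amalgam spaces}
Throughout, $w$ is an \emph{admissible} weight on $\R^d$: it is positive, continuous, even and submultiplicative, $w(0)=1$, and $w(kx)^{1/k}\to1$ as $k\to\infty$ for every $x$. A weight $v$ is \emph{$w$-moderate} if $v(x+y)\lesssim w(x)v(y)$. The norm of $f$ in $W(L^p,L^q_v)$ is the $\ell^q(\Z^d)$-norm of $(v(k)\norm f_{L^p(k+Q)})_k$. The \emph{weak topology} of this space is the one given by integration against $W(L^{p'},L^{q'}_{1/v})$.

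\subsection{The defect of a frame}
Fix a finite family of windows $(g^i)_{i\in I}$. For $\lambda=(x_\lambda,\omega_\lambda,i_\lambda)\in\R^{2d}\times I$ put $g_\lambda=\pi(x_\lambda,\omega_\lambda)g^{i_\lambda}$, and for $\Lambda\subseteq\R^{2d}\times I$ put $\G(\Lambda)=(g_\lambda)_{\lambda\in\Lambda}$. A \emph{lattice frame} is a frame $\G(\Lambda_0)$ for $L^2(\R^d)$ in which $\Lambda_0$ is the union of sets $\alpha_i\Z^d\times\beta_i\Z^d\times\{i\}$ over some of the indices $i$.

A frame $\G(\Lambda)$ has a \emph{defect of dimension at most $\kappa$} if there is a lattice frame $\G(\Lambda_0)$ such that the sets
\[
D=\Lambda\,\triangle\,\Lambda_0,\qquad D_k=\{\lambda\in D: x_\lambda\in k+Q\}
\]
satisfy
\begin{equation}\label{eq_dim}
\#\{\lambda\in D_k:|\omega_\lambda-\xi|\le L\}\lesssim L^\kappa\qquad(k\in\Z^d,\ \xi\in\R^d,\ L\ge1).
\end{equation}

For $\kappa=d$ this is no restriction. Indeed, a Bessel Gabor system with non-zero windows has boundedly many points in each unit cube of $\R^{2d}$ \cite{CDH}. It therefore suffices to append a window in $C_c^\infty$ that generates a Parseval lattice frame, and to take that frame as $\G(\Lambda_0)$.

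\subsection{Windows}
Let $\norm g_D$ be the norm of $f\mapsto(\ip f{\pi(x_\lambda,\omega_\lambda)g})_{\lambda\in D}$ as a map from $L^2$ to $\ell^2(D)$. Fix $\psi\in C_c^\infty((-1,1)^d)$ with $\sum_{k\in\Z^d}T_k\psi=1$, and put
\[
\norm g_*=\sum_{k\in\Z^d}w(k)\bigl(\norm{g\,T_k\psi}_\infty+\norm{g\,T_k\psi}_D\bigr).
\]
The class $W^0_w(D)$ consists of the functions with $\norm g_*<\infty$. For $0<s\le1$, the class $W^s_w(D)$ consists of those that also satisfy the Besov condition
\[
\sum_{j\ge0}2^{js}\sup_{|h|\le2^{-j}}\norm{(T_h-\Id)^2g}_*<\infty.
\]

\begin{prop}\label{prop_win}
Assume \eqref{eq_dim}.
\begin{itemize}
\item[(a)] If the set $\{x_\lambda:\lambda\in D\}$ has boundedly many points in each unit cube, then $\norm\cdot_*$ is equivalent to the norm of $W(L^\infty,L^1_w)$. In particular, $W^0_w(D)=W(L^\infty,L^1_w)$ when $\kappa=0$.
\item[(b)] The class $W^s_w(D)$ always contains every $g\in L^2$ with
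\begin{equation}\label{eq_M1}
\iint|\ip g{\pi(x,\omega)\psi}|\,w(x)(1+|\omega|)^s\,dx\,d\omega<\infty.
\end{equation}
\end{itemize}
\end{prop}
\begin{proof}
(a) Let $g$ be supported in a cube of side $2$. For fixed $x$, the Plancherel--P\'olya inequality gives $\sum_{x_\lambda=x}|\ip f{\pi(x,\omega_\lambda)g}|^2\lesssim\norm{f\,T_xg}_2^2$. Summing over $x$ yields $\norm g_D\lesssim\norm g_\infty$.

(b) If $\varphi$ is supported in $[-3,3]^d$, Schur's test for the Gram matrix gives $\norm\varphi_D\lesssim\norm\varphi_{C^{d+1}}$. Since $\norm\cdot_D$ is invariant under time-frequency shifts, $\norm{\pi(x,\omega)\varphi}_*\lesssim w(x)\norm\varphi_{C^{d+1}}$. For $|h|\le1$ we obtain
\begin{align*}
\norm{(T_h-\Id)^2\pi(x,\omega)\psi}_*&=\norm{\pi(x,\omega)(e^{-2\pi ih\cdot\omega}T_h-\Id)^2\psi}_*\\
&\lesssim w(x)\min\{1,|h|(1+|\omega|)\}^2.
\end{align*}
So $\pi(x,\omega)\psi$ has norm $\lesssim w(x)(1+|\omega|)^s$ in $W^s_w(D)$. Now apply Minkowski's inequality to $g=\norm\psi_2^{-2}\int\ip g{\pi(z)\psi}\pi(z)\psi\,dz$.
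\end{proof}

\section{Smooth block matrices}\label{sec3}
In this section and the next, $\G(\Lambda)$ is a frame with a defect $D$ of dimension at most $\kappa$, and all the windows belong to $W^s_w(D)$, where $0\le s\le1$.

\subsection{The classes $\W$ and $\W^s$}
We use three kinds of families $\sX=(\sX_k)_{k\in\Z^d}$ of Banach spaces. The first two are $\sL^p_k=L^p(k+Q)$ and $\sD^p_k=\ell^p(D_k)$. The space $\sF^p_k$ consists of the sequences $c$ on $\{\lambda\in\Lambda_0:x_\lambda\in k+Q\}$ such that, for each of the boundedly many pairs $(x,i)$ that occur,
\[
u_{x,i}(y)\sim\sum_{\omega\in\beta_i\Z^d}c_{(x,\omega,i)}e^{2\pi i\omega\cdot y}
\]
is the Fourier series of a function in $L^p([0,1/\beta_i)^d)$. Its norm is $\sum_{x,i}\norm{u_{x,i}}_p$.

Let $\W(\sX,\sY)$ be the Banach space of matrices with blocks $A_{k,l}:\sX_l\to\sY_k$ such that
\[
\norm A_\W=\sum_{n\in\Z^d}w(n)\sup_k\norm{A_{k+n,k}}<\infty.
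\]
This norm is submultiplicative. If $v$ is $w$-moderate, such a matrix maps $\ell^q_v(\sX)$ boundedly into $\ell^q_v(\sY)$. Note that $\ell^q_v(\sL^p)=W(L^p,L^q_v)$.

Let $U_h$ act on functions by $T_h$, and on sequences by $(U_hc)_\lambda=e^{-2\pi ih\cdot\omega_\lambda}c_\lambda$. It is bounded in $\W$ locally uniformly in $h$, and it is an isometry of each $\sD^p_k$ and $\sF^p_k$. Put
\[
\tau_hA=U_hAU_{-h},\qquad\delta_hA=\tau_hA-A,\qquad\Omega_l(A,t)=\sup_{|h|\le t}\norm{\delta_h^lA}_\W.
\]
We set $\W^0=\W$. For $s>0$, we let $\W^s$ consist of the $A\in\W$ with $\sum_{j\ge0}2^{js}\Omega_2(A,2^{-j})<\infty$.

The analysis and synthesis operators of $\G(\Lambda_0)$ are denoted by $C_0,R_0$, and those of $\G(D)$ by $C_D,R_D$.

\begin{lemma}\label{lem_map}
For $1\le p\le\infty$ and $1\le r\le2$,
\begin{align*}
C_0&\in\W^s(\sL^p,\sF^p),& R_0&\in\W^s(\sF^p,\sL^p),\\
C_D&\in\W^s(\sL^r,\sD^{r'}),& R_D&\in\W^s(\sD^r,\sL^{r'}).
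\end{align*}
\end{lemma}
\begin{proof}
It is enough to consider one window $g$. Replace it by $g_l=g\,T_l\psi$. Each of the four matrices is then supported on the diagonals $n$ with $|n\pm l|\le2$.

We have $R_0c=\sum_xu_{x,i}T_xg_l$, and the functions $u_{x,i}$ attached to $C_0f$ are multiples of the periodizations of $f\,\overline{T_xg_l}$. So the blocks of these two matrices have norm $\lesssim\norm{g_l}_\infty$. The blocks of $C_D$ and $R_D$ have norm at most $\norm{g_l}_\infty$ for $r=1$, and at most $\norm{g_l}_D$ for $r=2$. By interpolation and summation over $l$, all four $\W$-norms are $\lesssim\norm g_*$.

Finally, $T_h\pi(x,\omega)=e^{-2\pi ih\cdot\omega}\pi(x,\omega)T_h$. Hence $\tau_h$ replaces $g$ by $T_hg$ in each matrix, and $\delta_h^2$ replaces it by $(T_h-\Id)^2g$.
\end{proof}

\subsection{Spectral invariance}
The next lemma and Lemma~\ref{lem_band} adapt results on Besov algebras from \cite{GK,Kl}.

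\begin{lemma}\label{lem_alg}
Products of matrices in $\W^s$ belong to $\W^s$. If $A\in\W^s(\sX,\sX)$ has an inverse in $\W(\sX,\sX)$, then the inverse belongs to $\W^s$.
\end{lemma}
\begin{proof}
Let $s>0$ and $A\in\W^s$. The identity $2\delta_h=\delta_{2h}-\delta_h^2$ gives $2\Omega_1(A,2^{-j})\le\Omega_1(A,2^{1-j})+\Omega_2(A,2^{-j})$. By induction,
\begin{equation}\label{eq_march}
\Omega_1(A,2^{-j})\lesssim(j+1)2^{-js}.
\end{equation}
The first claim follows from \eqref{eq_march} and the rule
\[
\delta_h^2(AB)=(\delta_h^2A)(\tau_{2h}B)+2(\delta_hA)(\tau_h\delta_hB)+A\,\delta_h^2B.
\]
If $B=A^{-1}$, then $\delta_hB=-B(\delta_hA)(\tau_hB)$, so $B$ also satisfies \eqref{eq_march}. The left side of the rule now vanishes, and solving for $\delta_h^2B$ proves the second claim.
\end{proof}

Let $S_0=R_0C_0$. Let $\sigma$ be the diagonal matrix on $D$ with entries $1$ on $\Lambda\setminus\Lambda_0$ and $-1$ on $\Lambda_0\setminus\Lambda$. Then
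\begin{equation}\label{eq_S}
S=S_0+R_D\sigma C_D.
\end{equation}

\begin{prop}\label{prop_inv}
We have $S_0^{-1}\in\W^s(\sL^p,\sL^p)$ for $1\le p\le\infty$, and $S^{-1}\in\W^s(\sL^2,\sL^2)$.
\end{prop}
\begin{proof}
By \cite[Theorems 3 and 4]{BCKOR}, the inverse frame operator of a lattice frame with windows in $W(L^\infty,L^1_w)$ has the form $\sum_xm_xT_x$, with $\sum_xw(x)\norm{m_x}_\infty<\infty$. Thus $S_0^{-1}\in\W(\sL^p,\sL^p)$.

Baskakov's theorem \cite{Ba} (see also \cite{BK,KB}) states that, for admissible $w$, a matrix in $\W(\sL^2,\sL^2)$ that is invertible on $L^2$ has its inverse in $\W(\sL^2,\sL^2)$. It applies to $S$ by \eqref{eq_S}. Lemmas~\ref{lem_map} and~\ref{lem_alg} complete the proof.
\end{proof}

\subsection{Bands and commutators}
An operator between sequence spaces has \emph{bandwidth} $L$ if its scalar entries $A(\mu,\lambda)$ vanish for $|\omega_\mu-\omega_\lambda|>L$.

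\begin{lemma}\label{lem_band}
Let $s>0$ and $A\in\W^s(\sX,\sY)$, where $\sX$ and $\sY$ are of type $\sD$ or $\sF$ and the exponent of $\sX$ is at most $2$. Then $A=\sum_{j\ge0}A_j$, where $A_j$ has bandwidth $2^j$ and $\sum_j2^{js}\norm{A_j}_\W<\infty$. The entries of $A_j$ depend only on those of $A$, and not on the exponents.
\end{lemma}
\begin{proof}
Here $\tau_h$ is an isometry of $\W$, and $h\mapsto\tau_hA$ is continuous by \eqref{eq_march}. Take an even Schwartz function $\Phi$ of integral $1$ with $\hat\Phi$ supported in $[-1,1]^d$. The matrix $B_j=\int\Phi(h)\,\tau_{2^{-j}h}A\,dh$ has entries $\hat\Phi(2^{-j}(\omega_\mu-\omega_\lambda))A(\mu,\lambda)$. Since $\Phi$ is even,
\[
\norm{B_j-A}_\W\le\int|\Phi(h)|\,\Omega_2(A,2^{-j}|h|)\,dh\lesssim\Omega_2(A,2^{-j}),
\]
where we used $\Omega_2(A,lt)\le(1+l)^2\Omega_2(A,t)$. Put $A_0=B_0$ and $A_j=B_j-B_{j-1}$.
\end{proof}

A \emph{gauge} is a function $\rho(x)=\rho_0(|x|)$, where $\rho_0$ is concave and unbounded and $0\le\rho_0(t)\le t$. It satisfies $|\rho(x)-\rho(y)|\le\rho(x-y)\le|x-y|$. For $N\ge1$ the \emph{Fej\'er weights} are
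\[
r_N(\lambda)=\Bigl(1-\frac{\rho(x_\lambda)}N\Bigr)_+\prod_{l=1}^d\Bigl(1-\frac{|\omega_\lambda\cdot e_l|}N\Bigr)_+.
\]
We identify weights with diagonal matrices. Each factor of $r_N$ is a contraction on $\sD^p_k$ and on $\sF^p_k$, because $\theta(t)=(1-|t|)_+$ is the Fourier transform of a probability measure.

\begin{lemma}\label{lem_comm}
Let $2\le r\le\infty$, and let $A:\sD^{r'}_k\to\sF^r_{k+n}$ have bandwidth $2^j$. Then, with a constant depending only on $d$,
\[
\norm{Ar_N-r_NA}\lesssim\min\Bigl\{1,\frac{2^j+\rho(n)}N\Bigr\}\norm A.
\]
\end{lemma}
\begin{proof}
By the Leibniz rule we can treat the factors of $r_N$ separately. On $(k+Q)\cup(k+n+Q)$ the first factor differs from a constant by at most $(1+\rho(n))/N$, and it does not depend on $\omega$. So its commutator with $A$ obeys the bound.

Next consider the factor $\Theta=\theta(\omega\cdot e_l/N)$. Fix $\zeta\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$. For $y\in\R$, the function
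\[
t\mapsto\zeta(t)\bigl(\theta((y+2^jt)/N)-\theta(y/N)\bigr)
\]
is $O(2^j/N)$, and its derivative has total variation $O(2^j/N)$. On $[-2,2]$ it therefore equals $\sum_{\nu\in\Z}c_\nu(y)e^{-2\pi i\nu t/4}$, with $|c_\nu(y)|\lesssim2^jN^{-1}(1+\nu^2)^{-1}$. Take $y=\omega_\lambda\cdot e_l$ and $t=2^{-j}(\omega_\mu-\omega_\lambda)\cdot e_l$, and compare entries. This gives
\[
\Theta A-A\Theta=\sum_\nu(\tau_{\nu2^{-j-2}e_l}A)\,c_\nu(\omega\cdot e_l).
\]
The diagonal matrices on the right act on $\ell^{r'}(D_k)$, so their norms are at most $\sup|c_\nu|$. The bound follows.
\end{proof}

\section{Dual Gabor frames on amalgam spaces}\label{sec4}
\subsection{The main theorem}
\begin{theo}\label{th_main}
Let $w$ be admissible and $0\le s\le1$. Let $\G(\Lambda)$ be a frame with a defect $D$ of dimension at most $\kappa$, and let all the windows belong to $W^s_w(D)$. Then there is a gauge $\rho$ such that the following holds for every $w$-moderate weight $v$ and all $1\le p,q\le\infty$ with $\kappa|1/p-1/2|\le s$.
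\begin{itemize}
\item[(a)] The dual atoms belong to $W(L^{\max\{p,p'\}},L^1_w)$, and every $f\in W(L^p,L^q_v)$ satisfies
\[
f=\lim_{N\to\infty}\sum_{\lambda\in\Lambda}r_N(\lambda)\ip f{\tg_\lambda}g_\lambda=\lim_{N\to\infty}\sum_{\lambda\in\Lambda}r_N(\lambda)\ip f{g_\lambda}\tg_\lambda.
\]
The limits hold in the weak topology, and in norm if $p,q<\infty$.
\item[(b)] Let $d=1$, $1<p<\infty$ and $q<\infty$. Enumerate $\Lambda$ so that $\ell(\lambda)=|\omega_\lambda|+\rho(x_\lambda)$ is non-decreasing. Then both series in \eqref{eq_exp} converge to $f$ in the norm of $W(L^p,L^q_v)$.
\item[(c)] Let $\kappa=0$. Then $S$ is bounded and invertible on $W(L^p,L^q_v)$. Moreover, in {\rm(a)} one may replace $r_N(\lambda)$ by
\[
1_{\{|x_\lambda|\le N_i\}}\prod_l\bigl(1-|\omega_\lambda\cdot e_l|/N_i'\bigr)_+,\qquad i=i_\lambda,
\]
or, if $1<p<\infty$, by $1_{\{|x_\lambda|\le N_i,\ |\omega_\lambda|\le N_i'\}}$. Here the parameters $N_i,N_i'$ tend to infinity independently.
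\end{itemize}
If the windows belong to the class $W^s_{\tilde w}(D)$ with $\tilde w(x)=w(x)(1+|x|)^s$, one can take $\rho(x)=|x|$.
\end{theo}

For $D=\emptyset$ and $s=0$, part (c) gives back Theorems 6 and 7 of \cite{BCKOR}. The hypothesis made there, that $S$ is bounded below on some $L^r$, is equivalent to the frame property by \cite[Theorem 5]{BCKOR}.

\subsection{Comparison with the lattice frame}
By Lemmas~\ref{lem_map} and~\ref{lem_alg} and Proposition~\ref{prop_inv},
\begin{align*}
X&:=C_0S_0^{-1}R_D\in\W^s(\sD^{r'},\sF^r)\qquad(2\le r\le\infty),\\
Y&:=\sigma-\sigma C_DS^{-1}R_D\sigma\in\W^s(\sD^2,\sD^2).
\end{align*}
On $L^2$ we have $R_0X=R_D$. The resolvent identity and \eqref{eq_S} give
\begin{equation}\label{eq_res}
\sigma C_DS^{-1}=YC_DS_0^{-1},\qquad S^{-1}=S_0^{-1}-S_0^{-1}R_DYC_DS_0^{-1}.
\end{equation}
For a finitely supported weight $m$ on $\Lambda\cup\Lambda_0$ let
\[
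G_mf=\sum_{\lambda\in\Lambda}m(\lambda)\ip f{\tg_\lambda}g_\lambda,\qquad G^0_m=R_0mC_0S_0^{-1}.
\]
Then $G_mS=R_0mC_0+R_Dm\sigma C_D$ and $G_m^0S=R_0mC_0+R_0mX\sigma C_D$. Subtracting and using \eqref{eq_res}, we obtain
\begin{equation}\label{eq_key}
G_m-G_m^0=R_0\,[X,m]\,Y\,C_DS_0^{-1},\qquad[X,m]=Xm-mX.
\end{equation}

We now choose the gauge. If $s=0$, take $\rho(x)=|x|$. If $s>0$, apply Lemma~\ref{lem_band} and split each piece into its block diagonals. This gives $X=\sum X_{j,n}$ and $Y=\sum Y_{j,n}$, where $X_{j,n}$ and $Y_{j,n}$ have bandwidth $2^j$ and lie on the $n$-th diagonal.

Let $\mathsf x_{j,n}$ be the supremum of the norms of the blocks of $X_{j,n}$ from $\sD^{r'}$ to $\sF^r$, for $r=2$ and $r=\infty$. By interpolation it controls all $r\in[2,\infty]$. Let $\mathsf y_{j,n}$ be the supremum of the norms of the blocks of $Y_{j,n}$ on $\sD^2$. The numbers $\gamma_n=w(n)\sum_j2^{js}(\mathsf x_{j,n}+\mathsf y_{j,n})$ are summable. Choose $t_l\ge2^l$ with $\sum_n\gamma_n\min\{1,|n|/t_l\}\le2^{-l}$, and put $\rho(x)=\sum_{l\ge1}\min\{1,|x|/t_l\}$. This is a gauge, and
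\begin{equation}\label{eq_sum}
\sum_{j,n}w(n)\,(2^j+\rho(n))^s\,(\mathsf x_{j,n}+\mathsf y_{j,n})<\infty.
\end{equation}
If the windows belong to $W^s_{\tilde w}(D)$, then Section~\ref{sec3}, applied to the admissible weight $\tilde w$, gives \eqref{eq_sum} with $\rho(x)=|x|$.

From now on $m$ runs through one of the families of weights in Theorem~\ref{th_main}, so that $0\le m\le1$ and $m\to1$ pointwise. In case (b), $m$ is the indicator of an initial segment of $\Lambda$. For some $N$ it equals $1$ where $\ell<N$ and $0$ where $\ell>N$, and we extend it to $\Lambda_0\setminus\Lambda$ by $1_{\{\ell<N\}}$. In all cases $m$ is uniformly bounded on the spaces $\sF^2_k$ and $\sF^p_k$. For the sharp cutoffs this is M.~Riesz's theorem, since $m$ is the indicator of a box for each fixed $(x,i)$.

Call a family of matrices $A^m$ \emph{dominated} if
\[
\sum_nw(n)\sup_{m,k}\norm{A^m_{k+n,k}}<\infty.
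\]
Call it \emph{null} if, in addition, each block and its adjoint tend to zero strongly as $m\to1$. By dominated convergence, both properties are preserved under multiplication by a fixed matrix in $\W$. The family $m-1$ is dominated on $\sD^2$, $\sF^2$ and $\sF^p$. It is null on these spaces if $1<p<\infty$, because finitely supported sequences are then dense in them and in their duals.

\begin{prop}\label{prop_comp}
Assume \eqref{eq_range}, and let $p_-=\min\{p,2\}$ and $p_+=\max\{p,2\}$. Then $G_m-G_m^0$ is dominated from $\sL^{p_-}$ to $\sL^{p_+}$. It is null if $1<p<\infty$.
\end{prop}
\begin{proof}
We know that $C_DS_0^{-1}\in\W(\sL^{p_-},\sD^{p_-'})$ and $R_0\in\W(\sF^{p_+},\sL^{p_+})$. By \eqref{eq_key} it suffices to prove the assertion for $[X,m]Y$, as a family from $\sD^{p_-'}$ to $\sF^{p_+}$.

If $\kappa=0$ or $p=2$, the families $\sD^{p_-'}$, $\sD^2$ and $\sD^{p_+'}$ coincide, with uniformly equivalent norms. The assertion then follows from $[X,m]Y=X(m-1)Y-(m-1)XY$.

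Otherwise $s>0$. Put $L=2^j+\rho(n)$ and $L'=2^{j'}+\rho(n')$, and consider a block $T$ of $[X_{j,n},m]Y_{j',n'}$. It is the product of a block $K$ of the commutator and a block of $Y_{j',n'}$. Let $J$ be the set of non-zero columns of $K$, and let $J'$ be the set of non-zero columns of $T$. We factor $T$ as
\[
\ell^{p_-'}(J')\to\ell^2(J')\to\ell^2(J)\to\ell^{p_+'}(J)\to\sF^{p_+}.
\]
H\"older's inequality gives
\begin{equation}\label{eq_T}
\norm T\le\norm K\,(\#J)^{1/2-1/p_+}\,\mathsf y_{j',n'}\,(\#J')^{1/p_--1/2}.
\end{equation}
The two exponents add up to $|1/p-1/2|$.

For $m=r_N$, both $J$ and $J'$ lie in $\{|\omega_\lambda|\le N+L+L'\}$. By \eqref{eq_dim}, \eqref{eq_range} and Lemma~\ref{lem_comm},
\[
\norm T\lesssim\min\{1,L/N\}(N+L+L')^s\,\mathsf x_{j,n}\mathsf y_{j',n'}.
\]
Since $s\le1$, we have $\min\{1,L/N\}N^s\le L^s$. Therefore
\begin{equation}\label{eq_T2}
\norm T\lesssim(LL')^s\,\mathsf x_{j,n}\mathsf y_{j',n'}.
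\end{equation}

In case (b) we have $\norm K\lesssim\mathsf x_{j,n}$. If $K(\mu,\lambda)\ne0$, then $m(\mu)\ne m(\lambda)$, so
\[
|\ell(\lambda)-N|\le|\ell(\lambda)-\ell(\mu)|\le2^j+\rho(n)+1\le2L.
\]
Since $d=1$, the frequencies of $J$ lie in two intervals of radius $3L$, and those of $J'$ lie in two intervals of radius $3L+L'$. So \eqref{eq_dim} and \eqref{eq_T} again give \eqref{eq_T2}.

By \eqref{eq_sum} we may sum \eqref{eq_T2} over $j,n,j',n'$ with the weight $w(n+n')$. This proves domination. The non-zero entries in a given row or column of $T$ lie in a finite set independent of $m$, and each entry tends to zero as $m\to1$. For $1<p<\infty$ it follows by density that $T$ and $T^*$ tend to zero strongly. Dominated convergence in $j,n,j',n'$ finishes the proof.
\end{proof}

\subsection{Expansions}
\begin{proof}[Proof of Theorem \ref{th_main}]
Let $r=\max\{p,p'\}$. By \eqref{eq_S},
\begin{equation}\label{eq_dual}
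\tg_\lambda=S_0^{-1}(g_\lambda-R_D\sigma c),\qquad c=C_DS^{-1}g_\lambda.
\end{equation}
The vector $c$ is a column of $C_DS^{-1}R_0$ or of $C_DS^{-1}R_D$, and these matrices belong to $\W^s$ for the exponent $2$. We claim that $c\in\ell^1_w(\sD^{r'})$. This is clear if $\kappa=0$ or $p=2$. Otherwise Lemma~\ref{lem_band} writes $c=\sum_jc_j$, where $c_j$ has $O(2^{j\kappa})$ non-zero entries in each $D_k$ and $\sum_j2^{js}\norm{c_j}_{\ell^1_w(\sD^2)}<\infty$. The claim follows from H\"older's inequality and \eqref{eq_range}.

Now \eqref{eq_dual} shows that $\tg_\lambda\in W(L^r,L^1_w)$. In particular, the finite rank operators $G_m$ and $G_m^*$ act on $W(L^p,L^q_v)$, and they do so through their block matrices.

We have $G_m^0-\Id=R_0(m-1)C_0S_0^{-1}$. Together with Proposition~\ref{prop_comp}, this shows that $G_m-\Id$ is dominated on $\sL^p$, and null if $1<p<\infty$. The hypotheses are symmetric in $p$ and $p'$, so the same holds for $G_m^*-\Id$. The blocks of both families tend to zero strongly on $L^2$, by the frame property. If $p=1$, they therefore do so on $L^1$, by density. If $p=\infty$, they tend to zero pointwise in the weak* topology, by duality.

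Dominated convergence in the block indices now gives $G_mf\to f$ and $G_m^*f\to f$ in the weak topology, and in norm when $p,q<\infty$. This proves all the expansions.

Finally, let $\kappa=0$. All the families $\sD^r$ coincide, so $R_D\sigma C_D$ and $R_DYC_D$ belong to $\W(\sL^1,\sL^\infty)$. By \eqref{eq_S} and \eqref{eq_res}, $S$ and $S^{-1}$ belong to $\W(\sL^p,\sL^p)$ for every $p$. They are inverse to each other as block matrices, and hence on $W(L^p,L^q_v)$.
\end{proof}

\subsection{Arbitrary sets and continuity of the dual atoms}
Proposition~\ref{prop_win}(b) and the case $\kappa=d$ give the following statement, in which nothing is assumed about $\Lambda$.

\begin{coro}\label{cor_arb}
Let $\G(\Lambda)$ be any frame whose windows are non-zero and satisfy \eqref{eq_M1}, with $0<s\le1$. Then parts {\rm(a)} and {\rm(b)} of Theorem~\ref{th_main} hold for $d|1/p-1/2|\le s$. If $d\le2$ and $s=d/2$, part {\rm(a)} holds in all the amalgam spaces.
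\end{coro}

\begin{coro}
In Corollary~\ref{cor_arb}, let $d=s=1$ and $p>1$. For every $f\in W(L^p,L^q_v)$, the series $\sum\ip f{\tg_\lambda}g_\lambda$, ordered as in Theorem~\ref{th_main}{\rm(b)}, converges to $f$ almost everywhere.
\end{coro}
\begin{proof}
Take $\G(\Lambda_0)$ to be a Parseval frame with a new window in $C_c^\infty$. Use \eqref{eq_T} with $p_-=1$ and $p_+=2$. The block $T$ has $O(L)$ non-zero rows, so passing from $\sF^2$ to $\sF^\infty$ costs a factor $O(L^{1/2})$. Hence $T$ has norm $\lesssim LL'\mathsf x_{j,n}\mathsf y_{j',n'}$ from $\sD^\infty$ to $\sF^\infty$, and $G_m-G_m^0$ is dominated from $\sL^1$ to $\sL^\infty$.

As before, its blocks tend to zero strongly from $L^2$ to $L^\infty$, and so from $L^1$ to $L^\infty$. Thus $G_mf-G_m^0f\to0$ in $L^\infty_{\rm loc}$. Locally, $G_m^0f$ is a finite sum of translates of the window multiplied by symmetric partial sums of Fourier series of $L^p$ functions. It converges to $f$ almost everywhere by the Carleson--Hunt theorem \cite{Hu}.
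\end{proof}

\begin{coro}
In Theorem~\ref{th_main}, if $\kappa\le2s$ and the windows are continuous, then the dual atoms are continuous.
\end{coro}
\begin{proof}
In \eqref{eq_dual} we have $c\in\ell^1_w(\sD^1)$, so $g_\lambda-R_D\sigma c$ is a continuous element of $W(L^\infty,L^1_w)$. The operator $S_0^{-1}$ preserves such functions, by Theorem 5 and the proof of Corollary 2 in \cite{BCKOR}.
\end{proof}

\section{Sharpness}\label{sec5}
A \emph{summation method} is a sequence of finitely supported functions $m_\nu$ on $\Lambda$ that tends to $1$ pointwise. It \emph{reconstructs $L^p$} if there are functions $h_\lambda$, in $L^{p'}$ or in $L^p$ respectively, such that one of the formulas
\begin{equation}\label{eq_rec}
f=\lim_\nu\sum_\lambda m_\nu(\lambda)\ip f{h_\lambda}g_\lambda,\qquad f=\lim_\nu\sum_\lambda m_\nu(\lambda)\ip f{g_\lambda}h_\lambda
\end{equation}
holds for all $f\in L^p$ in the topology $\sigma(L^p,L^{p'})$. The $h_\lambda$ need not be the canonical dual atoms.

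\begin{theo}\label{th_sharp}
Let $0<\kappa\le d$ and $0\le s\le1$. There is a frame $\G(\Lambda)$ with a defect of dimension at most $\kappa$ that has the following properties. Its windows satisfy \eqref{eq_M1} for every polynomial weight $w$, and they are Schwartz functions if $s=1$.
\begin{itemize}
\item[(a)] The operator $S$ is unbounded on $L^p$ for every $p\ne2$. If $\kappa|1/p-1/2|>s$, the Fej\'er weights do not reconstruct $L^p$ for any gauge.
\item[(b)] If $\kappa=d$ and $d|1/p-1/2|>s$, no summation method reconstructs $L^p$.
\item[(c)] Let $\kappa=d$ and $s=1$. If $d\ge2$ and $p\ne2$, or if $d=1$ and $p\in\{1,\infty\}$, there is no enumeration of $\Lambda$ whose partial sums reconstruct $L^p$.
\end{itemize}
\end{theo}

\subsection{The construction}
Choose $\phi$ with $\hat\phi\in C_c^\infty((-1,1)^d)$ and $\sum_{l\in\Z^d}|\hat\phi(\cdot-l)|^2=1$. The shifts of $\phi$ and $M_{2e_1}\phi$ along $\Gamma=\Z^d\times4\Z^d$ form an orthonormal basis of a subspace $V$. The projection onto $V^\perp$ commutes with these shifts and preserves the Schwartz class.

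The shifts of $\phi$ along $\frac12\Z^d\times\Z^d$ form a tight frame, which we view as a multi-window frame over $\Gamma$. Projecting its windows gives a frame for $V^\perp$ over $\Gamma$. Together with the basis of $V$, this is a lattice frame $\G(\Lambda_0)$ with Schwartz windows. Among its atoms are
\[
a_j=M_{4j}\phi,\qquad b_j=M_{4j+2e_1}\phi\qquad(j\in\Z^d).
\]

For $l\ge0$ let $B_l=2^{\lfloor l(1-\kappa/d)\rfloor}\Z^d\cap[2^l,2^{l+1})^d$, so that $\#B_l\asymp2^{l\kappa}$. Put $Z=\bigcup_lB_l$ if $\kappa<d$, and $Z=\Z^d$ if $\kappa=d$. A ball of radius $L\ge1$ contains $O(L^\kappa)$ points of $Z$. Indeed, for $\kappa<d$ the sets $B_l$ with $2^l\le4L$ have $O(L^\kappa)$ points altogether. The ball meets boundedly many of the others, each in $O(1+L^d2^{-l(d-\kappa)})=O(L^\kappa)$ points.

For $j\in Z$ let the $\eps_j$ be independent and uniformly distributed on the ninth roots of unity, and put $\eps_j=0$ for $j\notin Z$. Define $t_0=1$ and, for $1\le i\le d$,
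\[
t_{e_i}=1\quad\text{if }s=1,\qquad\quad t_{2^le_i}=(l+1)^{-2}2^{-ls}\quad(l\ge0)\quad\text{if }s<1.
\]
All other $t_\eta$, $\eta\in\Z^d$, are zero. We obtain $\G(\Lambda)$ from $\G(\Lambda_0)$ by replacing $b_j$ with
\[
b_j'=b_j+\eps_j\sum_\eta t_\eta a_{j+\eta}=M_{4j}\Bigl(b_0+\eps_j\sum_\eta t_\eta M_{4\eta}\phi\Bigr).
\]
This introduces nine new windows. They have the stated regularity, because $\sum t_\eta(1+|\eta|)^s<\infty$. The defect satisfies \eqref{eq_dim}.

Let $\mathcal N$ be the bounded operator that maps $b_j$ to $b'_j-b_j$ and vanishes on the orthogonal complement of the $b_j$. Then $\mathcal N^2=0$, and $\Id+\mathcal N$ maps $\G(\Lambda_0)$ onto $\G(\Lambda)$. So $\G(\Lambda)$ is a frame. We will show that the rest of the theorem holds almost surely.

\subsection{Reduction to Fourier multipliers}
Let $\norm y_{\fM_p}$ be the norm of a sequence $y$ as a Fourier multiplier on $L^p(\T^d)$. This norm is submultiplicative, and $\norm y_{\fM_r}\le\norm y_{\fM_p}$ whenever $|1/r-1/2|\le|1/p-1/2|$.

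We use transference in the manner of de Leeuw \cite{dL}. If $G$ is bounded on $L^p(\R^d)$, then, uniformly in $\eta$,
\begin{equation}\label{eq_transf}
\norm{(\ip{Gb_j}{a_{j+\eta}})_j}_{\fM_p}\lesssim\norm G_{L^p\to L^p}.
\end{equation}
Indeed, for trigonometric polynomials $P_1,P_2$,
\begin{multline*}
\sum_j\ip{Gb_j}{a_{j+\eta}}\hat P_1(j)\overline{\hat P_2(j)}\\
=\int_{\T^d}\ip{G(P_1(4\,\cdot+y)b_0)}{P_2(4\,\cdot+y)a_\eta}\,dy,
\end{multline*}
and $\norm{P(4\,\cdot+y)\phi}_{L^r(\R^d)}\lesssim\norm P_{L^r(\T^d)}$ for all $r$. The same holds with $a_j$ in place of $b_j$.

By duality, the second formula in \eqref{eq_rec} is the first one for $p'$ and $\overline{m_\nu}$. The statements to be proved are symmetric in $p$ and $p'$, so we consider only the first formula.

\begin{lemma}\label{lem_mult}
Suppose that the first formula in \eqref{eq_rec} holds on $L^p$. Let $u_\nu(j)$ be the value of $m_\nu$ at the atom $a_j$. Then there is $K$ such that, for all $\nu$ and $\eta$,
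\[
\norm{u_\nu}_{\fM_p}\le K,\qquad t_\eta\,\norm{\eps\,(u_\nu(\cdot+\eta)-u_\nu)}_{\fM_p}\le K.
\]
\end{lemma}
\begin{proof}
The operators $G_\nu f=\sum m_\nu(\lambda)\ip f{h_\lambda}g_\lambda$ are uniformly bounded on $L^p$, by the Banach--Steinhaus theorem. Put $a_j^*=(\Id-\mathcal N^*)a_j\in L^1\cap L^\infty$. This function has inner product $1$ with $a_j$ and is orthogonal to all other atoms of $\G(\Lambda)$. The function $b_j$ plays the same role for $b'_j$. Pairing \eqref{eq_rec} with these functions shows that the $h_\lambda$ attached to $a_j$ and $b_j'$ are $a_j^*$ and $b_j$.

The only atoms not orthogonal to $a_{j+\eta}$ are $a_{j+\eta}$ itself and some of the $b'_l$. Also $\ip{b_j}{a^*_{j+\eta}}=-\eps_jt_\eta$. Writing $u_\nu'(j)$ for the value of $m_\nu$ at $b_j'$, we find
\[
\ip{G_\nu a_j}{a_j}=u_\nu(j),\qquad\ip{G_\nu b_j}{a_{j+\eta}}=\eps_jt_\eta\bigl(u_\nu'(j)-u_\nu(j+\eta)\bigr).
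\]
Apply \eqref{eq_transf}, and eliminate $u'_\nu$ by means of the case $\eta=0$, using $t_\eta\le t_0=1$.
\end{proof}

Let $2<r<\infty$ and $\gamma=1/2-1/r$. Let $B\subseteq Z$ be a translated and dilated discrete cube. Put $P_B(x)=\sum_{j\in B}\overline{\eps_j}e^{2\pi ij\cdot x}$ and $\xi_B=(\#B)^{1/r-1}\norm{P_B}_{L^r(\T^d)}$. By Khintchine's inequality,
\begin{equation}\label{eq_khin}
\E\,\xi_B\lesssim(\#B)^{-\gamma}.
\end{equation}
The Dirichlet kernel of $B$ has $L^{r'}$-norm $\lesssim(\#B)^{1/r}$. Apply a multiplier $\eps y$ to $P_B$ and pair the result with this kernel. This bounds the average of $y$ over $B$:
\begin{equation}\label{eq_test}
|\avg_By|\lesssim\xi_B\,\norm{\eps y}_{\fM_r}.
\end{equation}
Each condition on $p$ below is a strict inequality. We may therefore replace $\fM_p$ by $\fM_r$ for a rational $r\in(2,\infty)$ that satisfies the same condition. So only countably many almost sure events are needed.

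\subsection{Failure of summability}
\begin{proof}[Proof of Theorem \ref{th_sharp}{\rm(a)}]
We have $Sb_j=b_j'$, so $\ip{Sb_j}{a_j}=\eps_j$. If $S$ is bounded on $L^p$ with $p\neq2$, then \eqref{eq_transf} and \eqref{eq_test} give $\xi_{B_l}\gtrsim1$. But $\sum_l\xi_{B_l}<\infty$ almost surely, by \eqref{eq_khin}.

Now let $\kappa\gamma>s$. By \eqref{eq_khin}, $\sum_l(l+1)^22^{ls}\xi_{B_l}<\infty$ almost surely. The Fej\'er weights with $N=2^{l+5}$ give $u(j)=\prod_i(1-4|j_i|/N)_+$. Take $\eta=2^le_1$ if $s<1$, and $\eta=e_1$ if $s=1$. For $j\in B_l$,
\[
t_\eta\bigl(u(j)-u(j+\eta)\bigr)\gtrsim t_\eta|\eta|2^{-l}\ge(l+1)^{-2}2^{-ls}.
\]
If these weights reconstructed $L^p$, Lemma~\ref{lem_mult} and \eqref{eq_test} would give $(l+1)^22^{ls}\xi_{B_l}\gtrsim1$ for all $l$. This is a contradiction.
\end{proof}

The next argument telescopes averages over dyadic scales, as in Davie's treatment of the approximation problem \cite{Da}.

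\begin{proof}[Proof of Theorem \ref{th_sharp}{\rm(b)}]
Here $Z=\Z^d$ and $d\gamma>s$. Let $A_l=\Z^d\cap[0,2^l)^d$. By Lemma~\ref{lem_mult} and \eqref{eq_test}, for every translate $B$ of $A_l$ and every $\eta$ with $t_\eta>0$,
\[
|\avg_{B+\eta}u_\nu-\avg_Bu_\nu|\lesssim K\xi_B/t_\eta.
\]
The cube $A_{l+1}$ is the union of $2^d$ translates of $A_l$, each reached by at most $d$ moves of the form $2^le_i$. We make such a move in one step if $s<1$, and in $2^l$ unit steps if $s=1$. This gives
\[
|\avg_{A_{l+1}}u_\nu-\avg_{A_l}u_\nu|\le K\zeta_l,\qquad\E\,\zeta_l\lesssim(l+1)^22^{l(s-d\gamma)},
\]
where the random variables $\zeta_l$ do not depend on the summation method. Almost surely $\sum\zeta_l<\infty$.

Since $u_\nu$ has finite support, $|\avg_{A_l}u_\nu|\le K\sum_{l'\ge l}\zeta_{l'}$. Letting $\nu\to\infty$ gives $1\le K\sum_{l'\ge l}\zeta_{l'}$ for every $l$, which is impossible.
\end{proof}

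\subsection{Failure of convergence in every order}
Let $d\ge2$. A \emph{path} is a finite sequence of distinct points of $\Z^2\times\{0\}\subseteq\Z^d$ in which consecutive points are at distance $1$ in the maximum norm. Let $\mathcal E(r,K)$ be the family of sets $E\subseteq\Z^d$ with $\norm{1_E}_{\fM_r}\le K$.

The following lemma uses the known fact that $\Lambda(r)$-sets contain no large parallelepipeds \cite{Ha}, and the argument of Szemer\'edi's cube lemma. We include both.

\begin{lemma}\label{lem_trace}
Fix $2<r<\infty$ and $K$. The sets of $\mathcal E(r,K)$ have at most $e^{o(n)}$ distinct intersections with a path of $n$ points, uniformly over all paths.
\end{lemma}
\begin{proof}
A set $P$ is \emph{shattered} if each of its subsets has the form $E\cap P$ with $E\in\mathcal E(r,K)$. By the Sauer--Shelah lemma \cite{Sa}, if no subset of the path with more than $k$ points is shattered, there are at most $\sum_{i\le k}\binom ni$ intersections. So it suffices to show that shattered subsets have $o(n)$ points.

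On a shattered set $P$, every choice of signs extends to a multiplier of norm at most $2K+1$. By Khintchine's inequality, $\norm f_r\le C_{r,K}\norm f_2$ for all $f$ with spectrum in $P$.

A \emph{$k$-cube} is a set $\{j+\sum_{i\le k}\delta_iv_i:\delta\in\{0,1\}^k\}$ with $2^k$ elements. If $P$ contains one, take $f(x)=e^{2\pi ij\cdot x}\prod_{l\le k}(1+z_le^{2\pi iv_l\cdot x})$ with $|z_l|=1$. Then $\norm f_2=2^{k/2}$. The average of $\norm f_r^r$ over the $z_l$ is $c^{rk}$, where $c=\norm{1+z}_{L^r(\T)}>\sqrt2$. Hence $k$ is bounded in terms of $r$ and $K$.

It remains to show that, for each $k$ and $\delta>0$, any $\delta n$ points of a path of $n\ge n(k,\delta)$ points contain a $k$-cube. This is clear for $k=0$. For $k\ge1$, cut the path into pieces of $L=n(k-1,\delta/2)$ points and a shorter remainder. The given set has density at least $\delta/2$ in at least $\delta n/(2L)-1$ of the pieces. In each of these it contains a $(k-1)$-cube of diameter at most $L$. For large $n$, two of these disjoint cubes are translates of each other, and their union is a $k$-cube.
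\end{proof}

\begin{proof}[Proof of Theorem \ref{th_sharp}{\rm(c)}]
For the partial sums of an enumeration, $u_\nu$ is the indicator of a finite set $F_\nu$, and these sets increase to $\Z^d$. If $d=1$ and $p\in\{1,\infty\}$, the first bound in Lemma~\ref{lem_mult} contradicts the inequality $\norm{\sum_{j\in F}e^{2\pi ijx}}_{L^1(\T)}\gtrsim\log\#F$ of \cite{MPS}.

Let $d\ge2$. Call a path \emph{$(r,K')$-bad} if each of the nine subsets on which $\eps$ takes a given value is the intersection of the path with a set in $\mathcal E(r,K')$. By Lemma~\ref{lem_trace}, a path of $n$ points is bad with probability at most $e^{o(n)}9^{-n}$. At most $8^n$ such paths start at $ne_1$. By the Borel--Cantelli lemma, the following holds almost surely for all rational $r>2$ and all integers $K'$: if $n$ is large, no path of $n$ points starting at $ne_1$ is $(r,K')$-bad.

Suppose that some enumeration reconstructs $L^p$, $p\ne2$. Write $u=u_\nu$, and let $\partial F$ be the set of $j$ with $u(j+e_1)\ne u(j)$ or $u(j+e_2)\ne u(j)$. By Lemma~\ref{lem_mult}, the sequences $y^i=\eps\,(u(\cdot+e_i)-u)$, $i=1,2$, have $\fM_r$-norm at most $K$. Their values are $0$ or $\pm z$ with $z^9=1$, and $\pm z$ determines $z$. So the indicator of $\{j\in\partial F:\eps_j=z\}$ is a fixed polynomial in $y^1$ and $y^2$. These nine sets therefore belong to $\mathcal E(r,K')$, with $K'$ independent of $\nu$. Hence every path contained in $\partial F$ is $(r,K')$-bad.

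Now let $F_\nu\supseteq\Z^d\cap[-L,L]^d$, and work in the plane $\Z^2\times\{0\}$. Whenever $u(j)\ne u(j+e_i)$, with $i\in\{1,2\}$, draw the edge of the dual lattice that separates these two points, and label it $j$. The labels belong to $\partial F$, and labels of adjacent edges are at distance at most $1$.

Every vertex of the resulting finite graph has even degree, so the graph is an edge-disjoint union of cycles. The positive $e_1$-axis crosses an odd number of edges, so it crosses some cycle an odd number of times. That cycle also crosses the negative axis. Its labels give a walk in $\partial F$ from a point $ne_1$ with $n\ge L$ to a point of the negative axis. After erasing loops and keeping the first $n$ points, we have a bad path of $n$ points starting at $ne_1$. Since $L$ is arbitrary, this is a contradiction.
\end{proof}

\begin{remark}
The frames in Theorem~\ref{th_sharp} have several windows. The theorem shows that \eqref{eq_range} is optimal for multi-window frames. It makes no claim about a particular window, such as the Gaussian.
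\end{remark}

\end{document}
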